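\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{tikz}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ber}{\begin{eqnarray}}
\newcommand{\eer}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\eps}{\epsilon}
\newcommand\eqn[1]{\label{eq:#1}}
\newcommand\eq[1]{Eq.~(\ref{eq:#1})}

\begin{document}

\title{Parity violating phases of CFL quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the absolute minimum of the meson free energy of color-flavor
locked quark matter, including the color sextet mass term, with no ansatz
for the condensate and no expansion in quark mass ratios. Every phase
transition turns out to be continuous. The $\eta$ condensed phases, thought
to break parity and to set in at a first order transition, conserve parity.
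They are separated from the ordinary and kaon condensed phases by a band
of two new phases in which parity is spontaneously broken. We give the
edges of this band in closed form.
\end{abstract}

\maketitle

When the terms in a chiral potential favor incompatible orientations of the
condensate, the ground state may jump from one orientation to another as
the quark masses are varied. It may also rotate continuously between them,
through states that violate parity. The second possibility was discovered by
Dashen \cite{Dashen} and has been mapped out in detail for the QCD vacuum
\cite{Witten,Creutz}. Near such a transition the leading terms in the
potential cancel, and the outcome depends on the sign of a small second
order effect. This is familiar from QCD at vacuum angle $\pi$ \cite{Smilga}
and from Wilson fermions \cite{SharpeSingleton,Horkel}.

The same question arises in color-flavor locked (CFL) quark matter
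\cite{ARW}, whose chiral Lagrangian can be computed at weak coupling
\cite{CG,SS,SchaferMass}. There the strange quark mass drives $K^0$
condensation \cite{SchaferK,BS,KR}. Kryjevski, Kaplan and Sch\"afer
\cite{KKS} showed that a repulsive $O(\alpha_s)$ mass term from the color
sextet channel also destabilizes a light $\eta$--$\eta'$ mode. Using a two
angle ansatz with $m_u=m_d=m$, and expanding in $m/m_s$, they found four
phases: CFL, $K^0$, $\eta$ and $\eta+K^0$. They concluded that the last two
break parity, that they are reached through a first order transition, and
that the point where the four phases meet splits into two tricritical points.
They noted, however, that there was no barrier at the order they worked, so
that the order of the transition could change. Their diagram is reviewed in
Ref.~\cite{SchaferReview}, and their result has been connected to axion
condensation in Ref.~\cite{Balkin}. To our knowledge the order of the
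transition has not been settled.

In this Letter we minimize the same free energy exactly, over all nine meson
fields and for unequal quark masses. We show that the minimum is unique up
to symmetries, so that there are no first order transitions and no
tricritical points. All four known phases conserve a parity symmetry. The
line of $\eta$ condensation opens along its whole length into a band where
parity is broken, with or without a kaon condensate, giving six phases in
all. We also find that the band bends back at large $m_s$, so that the
$\eta$ condensate reappears.

The reason for the new phases is frustration. The triplet mass term favors
vanishing values for the three neutral phases of the condensate, while the
sextet term wants one combination of them to equal $\pi$. Where the two
forces on the lightest phase balance, the system gains energy by letting the
heavier phases absorb part of the mismatch. This is possible only in a
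state that violates parity.

The mesons of the CFL phase are described by $\Sigma\in SU(3)$ and by a phase
$V$ of axial charge four, which combine into $U=V\Sigma\in U(3)$. With
$M=\diag(m_u,m_d,m_s)$ and $\tilde M=M^{-1}\det M$, the free energy density
of a homogeneous state is \cite{KKS}
\ber
\Omega&=&-\frac{f_\pi^2}{4}\Tr\bigl|[M^2/2\mu,U]\bigr|^2
 -4(a_3+a_6)\,\re\Tr\tilde MU\nonumber\\
&&\mbox{}+4a_6\,\re\frac{(\Tr MU)^2}{\det U}\ .
\eqn{omega}
\eer
Here $\mu$ is the quark chemical potential. At weak coupling
$f_\pi\simeq0.21\mu$ and $a_3=3\Delta^2/4\pi^2$, where $\Delta$ is the gap
\cite{SS}, and the sextet coefficient $a_6$ is positive and of order
$\alpha_sa_3$. We define
\ber
&&u=\frac{m_u}{m_s}\ ,\qquad d=\frac{m_d}{m_s}\ ,\qquad
\eps=\frac{a_6}{a_3-a_6}\ ,\nonumber\\
&&\kappa=\frac{m_s^2}{m_0^2}\ ,\qquad
m_0=\frac{4\mu\sqrt{a_3-a_6}}{f_\pi}\simeq5.3\,\Delta\ ,
\eer
and $\rho=1+2\eps$. Our exact results hold for
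\be
0<u\le d<1\ ,\qquad 0<\eps\le\tfrac1{20}\ ,
\eqn{domain}
\ee
with any $\kappa>0$ if $u=d$, and with $\kappa(u+d)\le1/5$ otherwise. These
restrictions are mild. The last one reads
$m_s(m_u+m_d)\lesssim5.6\,\Delta^2$, and the estimate of
Refs.~\cite{KKS,SchaferPatterns} is
\be
\eps\simeq\frac{(\ln2)^2}{324}\frac{\alpha_s}{\pi}
\simeq1.5\times10^{-3}\,\frac{\alpha_s}{\pi}\ .
\eqn{eps}
\ee
We use this value only for illustration.

It is convenient to work with $Z=U/\sqrt{\det U}$, whose overall sign is
immaterial. Let $\tau=\det Z$, so that $U=Z/\tau$, and let $z_j=Z_{jj}$.
Since the rows and columns of $Z$ are unit vectors, the off-diagonal elements
can be eliminated from the commutator term. Then
$W\equiv\Omega/[4(a_3-a_6)m_s^2]$ is
\ber
W&=&\tfrac12\sum_jk_j\left(|z_j|^2-1\right)+\eps\,\re T^2\nonumber\\
&&\mbox{}-\rho\,\re\left[\bar\tau\,(dz_1+uz_2+udz_3)\right] ,
\eqn{W}
\eer
where $T=uz_1+dz_2+z_3$ and
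$k_j=\kappa\prod_{i\ne j}(m_j^2-m_i^2)/m_s^4$, with a single factor of
$m_s^4$ dividing the product.

Before solving the problem exactly, we expand it in the region where the
four known phases meet, $u\sim d\sim\kappa\sim\sqrt\eps\ll1$. We write
\ber
U&=&\diag(e^{i\alpha},e^{i\beta},e^{i\varphi})\,\Sigma_K\ ,\nonumber\\
\Sigma_K&=&\begin{pmatrix}1&0&0\\0&\cos\theta&i\sin\theta\\
0&i\sin\theta&\cos\theta\end{pmatrix} ,
\eqn{family}
\eer
a form which will be shown below to contain the ground state. The ansatz of
Ref.~\cite{KKS} is $\alpha=\beta=0$. With $c=\cos\theta$,
\ber
W&\simeq&\tfrac12\kappa(c^2-1)-d\cos\alpha-uc\cos\beta\nonumber\\
&&\mbox{}-udc\cos\varphi+\eps c^2\cos(\varphi-\alpha-\beta)\ ,
\eqn{approx}
\eer
up to terms of order $d^4$ and $\varphi$ independent terms of order $d^3$.
The last term pulls $\alpha$ and $\beta$ away from zero by $O(d)$.
Eliminating them, and setting $y=\cos\varphi$, we obtain up to a constant
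\ber
W&\simeq&\tfrac12\kappa c^2-uc-(udc-\eps c^2)\,y\nonumber\\
&&\mbox{}-\tfrac12\eps^2c^4\left(\frac1d+\frac1{uc}\right)(1-y^2)\ .
\eqn{eff}
\eer
At fixed $c$ this is convex in $y$, so there is a well between $y=1$ and
$y=-1$ where a first order transition would have a barrier. In a kaon
condensate $c$ also responds to $y$, which works in the opposite direction.
Near the transition, $ud\simeq\eps c$ and $c\simeq u/\kappa$, this lowers
$\partial^2W/\partial y^2$ by $\eps^2c^3/u$. The contribution of $\beta$ is
thereby canceled, but the positive curvature $\eps^2c^4/d$ due to $\alpha$
survives. The minimum lies at
\be
y\simeq\frac{ud-\eps}{ud(u+d)}\ \ (c=1)\ ,\quad
y\simeq\frac{d\kappa-\eps}{du^2}\ \ (c<1)\ ,
\eqn{y}
\ee
whenever these values are between $-1$ and $1$. Kaons condense for
$\kappa\gtrsim u-udy$.

We now minimize \eq{W} without approximation, beginning with the flavor
structure. At fixed $\tau$ the first variation is
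$\delta W=-\re\Tr G\,\delta Z$, where
\be
G=\rho\bar\tau\,\frac{\tilde M}{m_s^2}-2\eps T\,\frac{M}{m_s}
 -\diag(k_j\bar z_j)
\ee
is diagonal, with entries $G_j$. As in Dashen's analysis, stationarity under
$Z\to Ze^{i\xi}$, with $\xi$ traceless and hermitean, requires
\be
GZ=H+i\nu\ ,
\eqn{GZ}
\ee
with $H$ hermitean and $\nu$ a real number. Thus $GZ$ is normal, and
$GG^\dagger=Z^\dagger G^\dagger GZ=H^2+\nu^2$. In particular $Z_{ij}=0$
unless $|G_i|=|G_j|$.

Suppose that $u<d$. From $|T|\le3$ and
$|k_1|+|k_2|\le2\kappa(d^2-u^2)$ we find
\be
\left|\tau\,\frac{G_1\pm G_2}{d\pm u}-\rho\right|
\le6\eps+2\kappa(u+d)<\frac{\rho}{\sqrt2}\ .
\ee
The phases of $G_1+G_2$ and $G_1-G_2$ therefore differ by less than $\pi/2$,
which means that $|G_1|>|G_2|$. Hence $Z_{12}=Z_{21}=0$. If $Z_{13}$ or
$Z_{31}$ were nonzero, we would have $|G_3|=|G_1|$, and $Z$ and $H$ would
split into blocks $\{2\}$ and $\{1,3\}$. The $\{1,3\}$ block of $H$ would be
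nondiagonal with square $\gamma^2=|G_1|^2-\nu^2$, so it would have a unit
eigenvector $v$ with eigenvalue $-\gamma<-|H_{22}|$. Take
$\xi=t(e_2v^\dagger+ve_2^\dagger)$, where $e_2$ is the second basis vector.
The $z_j$ change only at order $t^2$, and
$\delta W=\frac12t^2(H_{22}-\gamma)<0$. So at a minimum
$Z_{13}=Z_{31}=0$.

If $u=d$, then $G_1=G_2=d(\rho\bar\tau-2\eps T)\ne0$. By \eq{GZ} the upper
$2\times2$ block of $Z$ is normal, and an isospin rotation makes it diagonal.
Orthogonality of the first two rows then gives $Z_{13}\bar Z_{23}=0$, and by
isospin we may take $Z_{13}=0$.

In both cases the minimum has the form
\be
Z=z_1\oplus e^{-i\alpha/2}
\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix} ,
\eqn{block}
\ee
with $|z_1|=1$ and $|a|=\cos\theta\le1$. The phase of $b$ is changed by
hypercharge rotations, and $U_{11}=e^{i\alpha}$, so this is \eq{family} in
different variables. In terms of $w=z_3+dz_2=e^{-i\alpha/2}(\bar a+da)$,
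\ber
W&=&\tfrac12\kappa(1-d^2)^2\left(|a|^2-1\right)-\rho d\cos\alpha\nonumber\\
&&\mbox{}-u\,\re(z_1w)+\eps\,\re(u^2z_1^2+w^2)\ ,
\eqn{Wblock}
\eer
and
\be
(1-d^2)^2|a|^2=(1+d^2)|w|^2-2d\,\re(e^{i\alpha}w^2)\ .
\eqn{aw}
\ee
Let $E(x)$ be the minimum of $W$ at fixed $x=\cos\alpha$. It is continuous,
and it does not depend on the sign of $\alpha$, which parity reverses. Its
smallest value is not at $x=-1$. There the replacement $z_2\to-z_2$,
$\alpha\to\alpha-\pi$, at fixed $z_1$ and $z_3$, lowers $W$ by at least
$2d(1-u)$.

The central step is to show that $E$ has no local maximum in $-1<x<1$, that
is, no barrier. We handle the constraint $|a|\le1$ by the usual multiplier
method for a quadratic function on a ball \cite{More}. Let $W_\lambda$ be
\eq{Wblock} with $\kappa$ replaced by $\lambda\ge\kappa$. Then
$W\ge W_\lambda$ for $|a|\le1$, with equality if $\lambda=\kappa$ or
$|a|=1$. The part of $W_\lambda$ quadratic in $w$ is
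$\frac12\Lambda|w|^2+\re(Sw^2)$, where
\be
\Lambda=\lambda(1+d^2)\ ,\qquad S=\eps-d\lambda e^{i\alpha}\ .
\ee
It is positive definite when
\be
D\equiv\Lambda^2-4|S|^2=\lambda^2(1-d^2)^2+8\eps d\lambda x-4\eps^2
\eqn{D}
\ee
is positive. In that case minimizing over all complex $w$, and then over
$z_1$, gives
\be
w=\frac uD\left(\Lambda\bar z_1-2\bar Sz_1\right) ,\qquad
z_1^2=-\frac{\eps D+S}{|\eps D+S|}\ .
\eqn{sol}
\ee
This solution is unique up to the overall sign, provided $\eps D+S\ne0$. The
minimum value is
\ber
g_\lambda(x)&=&-\tfrac12\lambda(1-d^2)^2-\rho dx-u^2h\ ,\nonumber\\
h&=&\frac{\Lambda}{2D}+\left|\eps+\frac SD\right| .
\eqn{g}
\eer
At the minimum we also have
\be
uh=\tfrac12\re(z_1w)-\eps u\,\re z_1^2\le\tfrac12|w|+\eps u\ .
\eqn{hbound}
\ee

Squaring away the modulus in \eq{g}, and using \eq{D} to eliminate $\re S$,
we find
\be
(4h^2+1-4\eps^2)D=4\Lambda h-1+4\eps^2+\lambda^2(1-d^2)^2\ .
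\ee
Since $D$ is linear in $x$, two derivatives at fixed $\lambda$ give
$|\eps D+S|\,h''=-h'(Dh'+16\eps d\lambda h)$. Wherever $g_\lambda'=0$ we have
$h'=-\rho d/u^2$, and so
\be
g_\lambda''=\frac{\rho d^2}{u^2}\,
\frac{\rho D-16\eps\lambda u^2h}{|\eps D+S|}\ .
\eqn{gpp}
\ee
By \eq{g}, $D\ge\Lambda/2h$, so this is positive if
$32\eps u^2h^2<\rho(1+d^2)$. If the solution \eq{sol} has $|a|\le1$, then
$|w|\le1+d$, and \eq{hbound} gives $uh\le\frac12(1+d)(1+\eps)$. It follows
that
\be
32\eps u^2h^2\le16\eps(1+\eps)^2(1+d^2)<1+d^2
\eqn{key}
\ee
for $\eps\le1/20$. Every stationary point of $g_\lambda$ with $|a|\le1$ is
thus a strict local minimum.

Now fix $x_0$ with $-1<x_0<1$, so that $\im S\ne0$. The function $D$ has one
positive root in $\lambda$. Above it, the value of $|a|$ in \eq{sol} is
continuous in $\lambda$. It vanishes as $\lambda\to\infty$, and by
Eqs.~(\ref{eq:g},\ref{eq:hbound}) it diverges as $D\to0$. We can therefore
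choose $\lambda$, with $D>0$, so that either $\lambda=\kappa$ and $|a|\le1$,
or $\lambda>\kappa$ and $|a|=1$. For this $\lambda$, \eq{sol} is the unique
minimum of $W$ at the given $\alpha$. Moreover $E(x)\ge g_\lambda(x)$ near
$x_0$, with equality at $x_0$. A local maximum of $E$ at $x_0$, strict or
not, would then be a local maximum of $g_\lambda$, which we have just
excluded. Two local minima would have a local maximum between them, so $E$
has exactly one local minimum $x_*$ on $[-1,1]$. If $x_*<1$, the ground
states are \eq{sol} with $\alpha=\pm\arccos x_*$, up to flavor rotations.

It remains to decide when $x_*=1$. A ground state with $\alpha=0$ is a
stationary point of $W_\lambda$ for some $\lambda\ge\kappa$, with
$\lambda=\kappa$ if $|a|<1$. Varying $\alpha$ and $w$ gives $\im w^2=0$ and
$\Lambda\bar w+2Sw=uz_1$. Hence $w^2=\sigma r^2$ and $z_1^2=\sigma$, with
$r>0$ and $\sigma=\pm1$, and the lower energy has $z_1w=r$. Since
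$r=(1+\sigma d)|a|$, there is one candidate for each sign:
\ber
U&=&\diag(1,1,\sigma)\,\Sigma_K\ ,\qquad
\cos\theta=\frac{r}{1+\sigma d}\ ,\nonumber\\
r&=&u/R\ ,\qquad R=\lambda(1-\sigma d)^2+2\sigma\eps\ ,
\eqn{cand}
\eer
where
\be
\lambda=\max(\kappa,\kappa_\sigma)\ ,\quad
\kappa_\sigma=\frac{u/(1+\sigma d)-2\sigma\eps}{(1-\sigma d)^2}\ .
\eqn{kaon}
\ee
These are the CFL and $K^0$ phases for $\sigma=1$, and the $\eta$ and
$\eta+K^0$ phases for $\sigma=-1$. Kaons condense when
$\kappa>\kappa_\sigma$.

To test their stability we turn on $\alpha$ and let $z_1\to z_1e^{ip}$,
$w\to we^{iq}$. By \eq{aw}, a second order shift of $r$ suffices to keep
$|a|$ fixed, and this does not affect $W_\lambda$ to second order. Thus
\ber
2\,\delta W&=&\rho d\,\alpha^2+\sigma d\lambda r^2(\alpha+2q)^2
 +ur(p+q)^2\nonumber\\
&&\mbox{}-4\sigma\eps\,(u^2p^2+r^2q^2)\ .
\eqn{hess}
\eer
The coefficient of $\alpha^2$ is always positive, because for $\sigma=-1$ we
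have $\lambda r^2(1+d)^2=ur+2\eps r^2<\rho$. The coefficient of $p^2$ is
$urN$, where $N=1-4\sigma\eps R$. Completing the squares in $\alpha$ and $p$,
we find that \eq{hess} is nonnegative if and only if
\be
N>0\quad\text{and}\quad
\sigma\left[\frac{\rho d\lambda}{\rho+\sigma\lambda r^2}
 -\eps-\frac{\eps R^2}{N}\right]\ge0\ .
\eqn{crit}
\ee

This necessary condition is also sufficient. At $\alpha=0$ we have
$R=\Lambda+2\sigma S$ and $D=R(R-4\sigma S)$. The coefficient of $q^2$ in
\eq{hess} is $r^2(R-4\sigma S)$, and it must be strictly positive since $q$
mixes with $p$. So $D>0$. Using $N(d\lambda-\eps)-\eps R^2=-(\eps D+S)$, the
second inequality in \eq{crit} becomes
\be
-\sigma(\eps D+S)\ge\frac{Nd\lambda^2r^2}{\rho+\sigma\lambda r^2}>0\ .
\eqn{crit2}
\ee
The candidate therefore coincides with \eq{sol}. It is the unique minimum
at $\alpha=0$, and $E(1)=g_\lambda(1)$. By parity $r$ does not mix with
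$\alpha$, $p$ or $q$, so the minimum of $\delta W$ over $p$ and $q$ is
$-\frac12g_\lambda'(1)\alpha^2$. Hence $g_\lambda'(1)\le0$, and in the case
of equality $g_\lambda''(1)>0$ by Eqs.~(\ref{eq:gpp},\ref{eq:key}). Either
way $x=1$ is a local minimum of $g_\lambda$ on $x\le1$. It is then a local
minimum of $E$, and so $x_*=1$.

We have arrived at our main result. {\it At most one of the two states in
\eq{cand} satisfies \eq{crit}. If one does, it is the ground state. If
neither does, the ground states are a pair of parity conjugates with
$\sin\alpha\ne0$. In each case there are no others, apart from flavor
rotations.}

Because the minimum is unique up to symmetries and $U(3)$ is compact, the
ground state depends continuously on the parameters. There is no first order
transition anywhere in our domain. In particular $\re\det U$ is continuous,
while $\det U=\sigma$ in \eq{cand}. Every path from a phase without $\eta$
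condensation to one with it must therefore cross a band of nonzero width, in
which $\det U$ moves around the unit circle from $1$ to $-1$. The edges of
the band are given by equality in \eq{crit}, and on them \eq{hess} has a zero
mode.

We turn next to the symmetries of these phases. Parity takes $U$ to
$U^\dagger$. For all the states in \eq{cand} this is undone by a hypercharge
rotation, and any shift of the superfluid phase is undone by a baryon number
rotation. All four known phases therefore conserve a parity symmetry. For
the $\eta$ phase, Ref.~\cite{KKS} recognized that $U=U^\dagger$, but argued
that $V=e^{i\pi/3}$ is measured by a chiral singlet twelve quark operator of
axial charge four. No such operator exists. With $\omega=e^{2\pi i/3}$, the
axial rotation $q_R\to\omega q_R$, $q_L\to\omega^{-1}q_L$ belongs to
$SU(3)_L\times SU(3)_R$, so the axial charge of any chiral singlet is a
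multiple of three. The pairs $(V,\Sigma)$ and
$(\omega V,\omega^{-1}\Sigma)$ describe the same state, and the singlet
order parameter is $V^3=\det U$, which is real in the $\eta$ phases.

Inside the band, on the other hand, no flavor rotation can undo parity. For
$u<d$ this follows from the invariance of $U_{11}=e^{i\alpha}$. For $u=d$
the unordered pair $\{U_{11},U_{22}\}$ of eigenvalues of the upper block is
invariant, so one would need $U_{22}=e^{-i\alpha}$. But then \eq{GZ} gives
$\re(\tau G_1)\sin\alpha=0$, which is impossible since
$\re(\tau G_1)\ge d(\rho-6\eps)>0$. We call the two parity violating phases
PV and ${\rm PV}+K^0$, according to whether $\theta$ vanishes.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.8cm]
\fill[gray!25] (-1.6,-0.6)--(0,1)--(1.6,-0.6)--(1.6,-2.6)--(0,-1)
 --(-1.6,-2.6)--cycle;
\draw (-1.6,-3) rectangle (1.6,3);
\draw[thick,dashed] (-1.6,-0.6)--(0,1)--(1.6,-0.6);
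\draw[thick,dashed] (-1.6,-2.6)--(0,-1)--(1.6,-2.6);
\draw[thick,dashed] (-0.667,-3)--(0,-1)--(0,1)--(0.667,3);
\fill (0,1) circle (2pt);
\fill (0,-1) circle (2pt);
\node at (-0.7,1.9) {CFL};
\node at (1.05,1.6) {$K^0$};
\node at (-0.8,-0.8) {PV};
\node at (0.8,-0.8) {${\rm PV}+K^0$};
\node at (-0.9,-2.5) {$\eta$};
\node at (0.4,-2.5) {$\eta+K^0$};
\foreach \t in {-1,0,1} \draw (\t,-2.9)--(\t,-3) node[below] {$\t$};
\foreach \t in {-2,0,2} \draw (-1.55,\t)--(-1.6,\t) node[left] {$\t$};
\node at (0,-4) {$(m_s/m_s^*-1)/\sqrt\eps$};
\node[rotate=90] at (-2.15,0) {$(m/m^*-1)/\sqrt\eps$};
\end{tikzpicture}
\caption{The neighborhood of the point $(m_s^*,m^*)$ for $m_u=m_d=m$, to
leading order in $\sqrt\eps$. Parity is spontaneously broken in the shaded
band. All lines are second order transitions, and the dots are the
tetracritical points of \eq{tetra}.}
\label{pdiagram}
\end{figure}

The phase diagram now follows from Eqs.~(\ref{eq:kaon},\ref{eq:crit}). For
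$d\ll1$, equality in \eq{crit} implies that $\eps/\lambda$ and $\eps\lambda$
are $O(d)$, and that $R=\lambda[1+O(d)]$. Without a kaon condensate
$r=1+\sigma d$, and the edges of the band are
\be
\eps=\frac{m_um_d}{m_s^2}
\left[1-\sigma\,\frac{m_u+m_d}{m_s}+O(d^2)\right] .
\eqn{edge1}
\ee
With a kaon condensate $\lambda=\kappa$, and by \eq{crit2} they are
\be
d\kappa-\eps(1+D)=\sigma du^2\,[1+O(d)]\ ,
\eqn{edge2}
\ee
where $D=\kappa^2[1+O(d^2)]$ is \eq{D} at $x=1$. Both results agree with
\eq{y} at $y=\sigma$ in the region where that equation applies. The middle of
the band in \eq{edge2} lies at
\be
m_d\simeq\eps\left(\frac{m_0^2}{m_s}+\frac{m_s^3}{m_0^2}\right) .
\eqn{reentrant}
\ee
The first term is the curve $m\propto1/m_s$ of Ref.~\cite{KKS}. The second
comes from the energy $a_6m_u^2$, which is small but is not reduced by the
kaon condensate. It turns the band upward beyond $m_s\simeq3^{-1/4}m_0$. The
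pure $K^0$ phase is thus confined to $m_d/m_s\gtrsim2\eps$, and the $\eta$
condensate returns as $m_s$ grows. At the other extreme, \eq{kaon} shows
that as $m_{u,d}\to0$ the kaon line ends at $m_s=\sqrt{2\eps}\,m_0$, and not
at the origin.

In the isospin limit the four phases of Ref.~\cite{KKS} meet at
$m_s^*=\eps^{1/4}m_0$, $m^*=\eps^{3/4}m_0$. Solving \eq{edge1} together with
$\kappa=\kappa_\sigma$, we find that this point splits into two, at
\be
m_s=m_s^*\,[1+O(\eps)]\ ,\quad m=m^*\,[1\pm\sqrt\eps+O(\eps)]\ .
\eqn{tetra}
\ee
They are joined by the kaon line inside the band, which by \eq{y} lies at
$\kappa\simeq u-udy\simeq\sqrt\eps$. Four second order lines meet at each
point, as shown in Fig.~\ref{pdiagram}. The fractional width of the band
there is $2\sqrt\eps$. With \eq{eps} this is $0.7\%$ in the weak coupling
example of Ref.~\cite{KKS}, $\alpha_s/\pi=0.009$. In their extrapolation to
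$\mu=500$ MeV, with $\alpha_s/\pi\simeq1$, $m^*\simeq4.6$ MeV and
$m_s^*\simeq120$ MeV, parity is broken at $m_s=m_s^*$ for
\be
4.4\ \text{MeV}\lesssim m\lesssim4.8\ \text{MeV}\ .
\ee

Since the band is narrow, one should ask whether terms omitted from
\eq{omega} could close it. Perturbative corrections to $f_\pi$, $a_3$ and
$a_6$ cannot, as we have treated these as free parameters. In the chiral
power counting \cite{BS,SchaferReview}, operators of higher order in $M$
carry extra factors of $MM^\dagger/\mu\Delta$ or $M^2/\mu^2$, and meson loops
are suppressed by powers of $1/f_\pi$. For $m_s\lesssim m_0$ these
corrections are at most of relative order $\Delta/\mu$, which is
exponentially small at weak coupling. The well in \eq{eff} is suppressed only
by a power of $\alpha_s$. There is one more operator of order $M^2$, namely
$|\Tr M\Sigma|^2$, whose coefficient vanishes at leading order
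\cite{SchaferMass}. If generated at $O(\alpha_s)$, it would shift $\kappa$
and add to \eq{eff} a term of order $d^3$ linear in $y$. This would move the
band without changing the leading curvature.

Instantons, which like Ref.~\cite{KKS} we have neglected, contribute a term
proportional to $-\re\Tr MU$ \cite{SchaferInst}. Its leading effect in
\eq{approx} is to add a positive constant to the coefficient $ud$. A constant
of order $\eps$ again leaves the curvatures found from \eq{eff} positive. A
much larger one removes the $\eta$ condensate from this region, and the band
with it. At neutron star densities neither instantons nor perturbation theory
are under control, and we cannot say whether the new phases occur there. At
asymptotic density, where \eq{omega} applies, CFL matter can reach an $\eta$
condensate only by passing through a phase in which parity is spontaneously
broken.

\end{document}
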